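\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{dfe}{Definition}[section]
\newtheorem{theo}[dfe]{Theorem}
\newtheorem{pro}[dfe]{Proposition}
\newtheorem{cor}[dfe]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\He}{\mathrm{He}}
\newcommand{\pf}{\noindent{\bf Proof}\quad}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{Tight $t$-designs on any number of concentric spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that a tight Euclidean $t$-design in $\R^n$ with $n\ge3$ and $t\ge10$, on any number of concentric spheres, satisfies $n\ge[t/2]^2-2$, and $n\ge[t/2]^2-1$ if $t$ is odd. The Leech lattice gives equality for $t=10$ and $11$, and the statement is false for $t=9$. Thus, in each dimension $n\geq 3$, M\"oller's bound for spherically symmetric integrals is attained in only finitely many degrees, explicitly bounded. We also prove that for each large $k$, minimal cubature formulas of degree $4k+1$ exist in only finitely many dimensions.
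\end{abstract}

\section{Introduction}

A Euclidean $t$-design, in the sense of Neumaier and Seidel \cite{NS}, is a positively weighted finite set in $\R^n$ whose moments up to degree $t$ are invariant under $O(n)$. Every positive cubature formula of degree $t$ for a spherically symmetric integral is such a design. Let $\cP_e$ be the space of polynomials of degree at most $e$, and let $\cP_e^*$ be the subspace of those with the parity of $e$. If a $t$-design $X$ is supported by a union $S$ of concentric spheres, the following bounds hold (\cite{Mo,DS,BBHS}).
\begin{enumerate}
\item For $t=2e$, $|X|\ge\dim\cP_e(S)$.
\item For $t=2e+1$, $|X|\ge2\dim\cP_e^*(S)-1$ if $e$ is even and $0\in X$, and $|X|\ge 2\dim\cP_e^*(S)$ otherwise.
\end{enumerate}
A design attaining its bound is \emph{tight}. A cubature formula, for a spherically symmetric measure whose support has interior points, is \emph{minimal} if it attains the bound with $S$ replaced by $\R^n$. No nonzero member of $\cP_e$ vanishes on all nodes of such a formula, so it is a tight design. In degree $4k+1$ we reserve the word minimal, as is customary, for formulas with $2\dim\cP_{2k}^*-1$ nodes. These are antipodal, and they lie on the origin and $k$ further spheres (see \cite{HS} and \cite[Section 2]{HNSV}).

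In the plane there are tight designs of every strength \cite{Baj}. For $n\ge3$ they are expected to be rare. In particular, minimal formulas of degree $4k+1$ are believed not to exist, apart from some exceptional cases (see \cite[Section 1]{HNSV}). On a single sphere, Bannai and Damerell \cite{BD} proved that $t\le7$ or $t=11$. Bannai and Bannai \cite{BB9} excluded tight $9$-designs on two spheres, and hence minimal formulas of degree $9$. They proposed the study of larger $t$, of more spheres, and of the degrees $4k+1\ge13$. For two spheres and large odd $t$ they later obtained finiteness in $n$ \cite{BB14}. Hirao, Nozaki, Sawa and Vatchev \cite{HNSV} proved that, in large dimensions, one layer of a minimal formula of degree $4k+1$ has rational inner products. They used this to exclude degrees $13$ and $21$ for one particular integral. Recently Huang \cite{Hu} obtained asymptotic gaps above the dimension bound for positive cubature on centrally symmetric convex bodies, as the degree tends to infinity.

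The difficulty in the general problem is that the radii and the weights are unknown real parameters, whose number grows with the number of spheres. Our main theorem makes no assumption on them. We always exclude the trivial design $X=\{0\}$.

\begin{theo}\label{th:A}
Let $n\ge3$, $t\ge10$ and $e=[t/2]$. Suppose that $\R^n$ contains a tight $t$-design, on any number of concentric spheres. Then the following hold.
\begin{enumerate}
\item If $t$ is even, then $n\ge e^2-2$.
\item If $t$ is odd, then $n\ge e^2-1$.
\end{enumerate}
Equality occurs for $(t,n)=(10,23)$ and $(11,24)$. The hypothesis $t\ge10$ cannot be weakened, since $\R^3$ contains a tight $9$-design.
\end{theo}

The second theorem fixes the strength and lets the dimension grow.

\begin{theo}\label{th:B}
There is an absolute constant $t_0$ with the following property. For each odd $t\ge t_0$, there are only finitely many $n$ such that $\R^n$ contains an antipodal tight $t$-design on at most $\sqrt n$ concentric spheres.
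\end{theo}

These theorems, together with \cite{BB9} for $k=2$ in Corollary \ref{cor:2}, give the following.

\begin{cor}
If $n\ge3$, every tight $t$-design in $\R^n$, and every minimal formula of degree $t$ for a spherically symmetric integral in $\R^n$, has $t\le\max\{9,\,2\sqrt{n+1}+1\}$. If $3\le n\le22$, then $t\le9$. The largest strength of a tight design in $\R^3$ is exactly $9$.
\end{cor}

\begin{cor}\label{cor:2}
Let $n\ge3$ and $k\ge2$. Suppose that some spherically symmetric integral in $\R^n$ has a minimal formula of degree $4k+1$. Then $k\ge3$ and $n\ge4k^2-1$. If $4k+1\ge t_0$, then $n$ is also bounded above in terms of $k$ alone.
\end{cor}

This does not settle the conjecture on degree $4k+1$ completely. We do not compute $t_0$, and the upper bound on $n$ is ineffective.

Theorem \ref{th:A} is proved by linear programming. On a single sphere, a threshold of this quadratic kind appears in the test functions of Boyvalenkov, Danev and Bumova \cite{BDB}. The argument is also analogous to the weak tiling argument of Lev and Matolcsi \cite{LM}. The new point is that all the unknown radial data can be absorbed into one \emph{symmetric} nonnegative matrix, whose row sums do not depend on them. Theorem \ref{th:B} starts, as \cite{HNSV} does, from the integrality argument of Larman, Rogers and Seidel \cite{LRS} and Nozaki \cite{No}. It also uses the Hermite limit introduced into design theory by Bannai \cite{Ban}. We then apply Schmidt's subspace theorem by the filtration method of Corvaja and Zannier \cite{CZ} (compare \cite{MR}).

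\section{Definitions and basic facts}

Throughout, $n\ge3$, $\nu=n/2$ and $e=[t/2]$. We put
\[
(\delta,\cV,\cV^2)=(1,\cP_e,\cP_{2e})\ \text{ for even }t,\qquad
(\delta,\cV,\cV^2)=(2,\cP^*_e,\cP^*_{2e})\ \text{ for odd }t.
\]
Let $\sigma$ be the invariant probability measure on $S^{n-1}$. Let $Q_l$ be the Gegenbauer polynomial for which $Q_l(y\cdot y')=\sum_YY(y)Y(y')$, where $Y$ runs over an orthonormal basis of the spherical harmonics of degree $l$. Put $R_m=Q_m+Q_{m-2}+\cdots$, the Gegenbauer polynomial $C_m^{(\nu)}$. Put also
\[
h_l=Q_l(1),\qquad d_m=R_m(1)=\binom{n+m-1}{m},\qquad a_l=\frac{2^l(\nu)_l}{l!},
\]
where $(\nu)_l$ is the rising factorial. The standard formulas give
\begin{align}
Q_l(c)&=a_l\Big(c^l-\frac{l(l-1)}{4(l+\nu-2)}c^{l-2}+\cdots\Big),\label{eq:Q}\\
R_m(c)&=a_m\Big(c^m-\frac{m(m-1)}{4(m+\nu-1)}c^{m-2}+\cdots\Big),\label{eq:R}\\
\frac{h_l}{a_l}&=\frac{(l+n-3)!}{(n-2)!\,2^{l-1}(\nu)_{l-1}}\qquad(l\ge1).\label{eq:h}
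\end{align}

\begin{dfe}
A nonempty finite set $Z\subset\R^n\setminus\{0\}$ with a positive weight $w$ is \emph{reduced} if
\begin{enumerate}
\item[(a)] the functional $f\mapsto\sum_{x\in Z}w(x)f(x)$ on $\cV^2$ is $O(n)$-invariant, and
\item[(b)] every real function on $Z$ is the restriction of a member of $\cV$.
\end{enumerate}
\end{dfe}

The next proposition is a variant of M\"oller's argument. It allows us to treat all tight designs together.

\begin{pro}\label{pro:red}
If $(X,w)$ is a tight $t$-design in $\R^n$, then there is a reduced set $Z$. If $X$ is antipodal, $Z$ can be taken to be a subset of $X$.
\end{pro}

\pf If $f\in\cV$ vanishes on $X$, the design property applied to $f^2$ shows that $f$ vanishes on $S$. Hence $\dim\cV(X)=\dim\cV(S)$. For even $t$, tightness therefore gives (b), and we take $Z=X\setminus\{0\}$.

Let $t$ be odd. Deleting the origin preserves the design property. It lowers $\dim\cV(X)$ by at most one, and not at all if $e$ is odd. So we may assume that $0\notin X$ and $|X|\le2\dim\cV(X)$.

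For every linear form $\ell'$, the spaces $\cV(X)$ and $\ell'\cV(X)$ are orthogonal with respect to $w$, because odd polynomials of degree at most $t$ have weighted sum zero. Choose a linear form $\ell$ without zeros on $X$. By counting dimensions, $\ell\cV(X)$ is the orthogonal complement of $\cV(X)$. So $\cV(X)$ is stable under multiplication by every $\ell'/\ell$. These quotients generate the algebra of functions on $X$ that are constant on each line $L$ through $0$. Consequently
\[
\cV(X)=\bigoplus_L\cV(X\cap L),\qquad |X\cap L|=2m_L,\qquad m_L:=\dim\cV(X\cap L).
\]

The number $m_L$ is the smaller of $[e/2]+1$ and the number of distinct norms on $X\cap L$. If there are $m_L$ distinct norms, then $X\cap L$ consists of antipodal pairs. We keep one point of each pair and give it the sum of the two weights. Otherwise $m_L=[e/2]+1$. We then replace the weighted distribution of $\|x\|^2$ on $X\cap L$ by its Gauss quadrature with $m_L$ nodes, and put the new points on one half of $L$. This quadrature has positive nodes and weights, and it is exact to degree $2m_L-1\ge e$.

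Neither operation changes the functional on $\cV^2$. So the resulting set $Z$ satisfies (a), and $\dim\cV(Z)=\dim\cV(X)=|Z|$, which is (b). If $X$ is antipodal, only the first operation occurs.
\qed

Let $Z$ be reduced, and let it meet $p$ spheres. For $x\in Z$ put
\[
\hat x=x/\|x\|,\qquad z=z(x)=1/\|x\|,\qquad\omega(x)=w(x)\|x\|^{2e},
\]
and scale $w$ so that $\sum\omega(x)=1$. (Reciprocal radii are used in a similar way in \cite{HNSV}.) Let $\varpi$ be the probability measure on $\R$ which, for each $x\in Z$, puts mass $\omega(x)/2$ at each of $\pm z(x)$. Let $q_0=1,q_1,\dots,q_{2p-1}$ be its orthonormal polynomials. Since $\varpi$ is symmetric, $q_j$ has the parity of $j$.

Let $f$ be homogeneous of degree $l$, and suppose that $\delta\mid a$, $a\equiv l\pmod 2$ and $a+l\le2e$. Then $\|x\|^{2e-a-l}f(x)\in\cV^2$, and (a) gives
\begin{equation}\label{eq:prod}
\sum_{x\in Z}\omega(x)\,z(x)^af(\hat x)=\int z^a\,d\varpi\int f\,d\sigma .
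\end{equation}
Both sides vanish when $a$ is odd. Put $J=\{j:\ 0\le j\le\min(e,2p-1),\ \delta\mid j\}$.

\begin{pro}\label{pro:ker}
For $x,x'\in Z$, with $z=z(x)$ and $z'=z(x')$, we have
\begin{equation}\label{eq:ker}
\sum_{j\in J}q_j(z)q_j(z')R_{e-j}(\hat x\cdot\hat x')=\frac{\delta_{x,x'}}{\omega(x)}.
\end{equation}
\end{pro}

\pf Consider the functions $q_j(z)Y(\hat x)$, where $j\in J$ and $Y$ runs over orthonormal harmonics of degrees $e-j,e-j-2,\dots$. By \eqref{eq:prod} they are orthonormal with respect to $\omega$.

The space $\|x\|^{-e}\cV$ is spanned by the functions $z^jY(\hat x)$ with $\delta\mid j$ and $\deg Y\in\{e-j,e-j-2,\dots\}$. Since $z$ takes only $p$ values on $Z$, our functions span its restriction to $Z$. By (b) they form an orthonormal basis of $\R^Z$, and \eqref{eq:ker} is the completeness relation of this basis.
\qed

\section{Proof of Theorem \ref{th:A}}

Let $Z$ be reduced, and let $M=\{e-j:j\in J\}$. This is an arithmetic progression with difference $\delta$ and largest term $e$. Define
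\begin{align}
\rho(m)&=\frac{d_m}{2m+n},\nonumber\\
E(m,m')&=1-\frac{\nu}{m+\nu-1}-\frac{\nu}{m'+\nu+1}+\frac{\nu-2}{m+m'+\nu+2}\label{eq:E1}\\
&=\frac{(m+m'+n)\big((m-1)(m'+1)-n\big)}{(m+m'+\nu+2)(m+\nu-1)(m'+\nu+1)}.\label{eq:E2}
\end{align}
The following proposition is the key step.

\begin{pro}\label{pro:key}
There is a symmetric nonnegative matrix $(s(m,m'))_{m,m'\in M}$ such that, for every $m'\in M$,
\begin{equation}\label{eq:LP}
\sum_{m\in M}s(m,m')=\rho(m'),\qquad\sum_{m\in M}s(m,m')E(m,m')\le0 .
\end{equation}
\end{pro}

\pf For $i,j\in J$ put
\[
b_{ij}(l)=\sum_Y\Big(\sum_{x\in Z}\omega(x)q_i(z)q_j(z)Y(\hat x)\Big)^2,
\]
where $Y$ runs over orthonormal harmonics of degree $l$. This is nonnegative and symmetric in $i,j$. Write $m=e-j$ and $m'=e-i$. By \eqref{eq:prod},
\begin{equation}\label{eq:van}
b_{ij}(l)=\delta_{l,0}\delta_{i,j}\qquad\text{if }l\le m+m'\text{ and }l\equiv m+m'\pmod2 .
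\end{equation}

Fix $i$, and let $L$ be $m'+2$ or $m'+4$. Multiply \eqref{eq:ker} by $\omega(x)\omega(x')q_i(z)q_i(z')Q_L(\hat x\cdot\hat x')$ and sum over $x,x'$. Writing $R_mQ_L=\sum_lC(m,L;l)Q_l$, we obtain
\[
\sum_{j\in J}\sum_lC(m,L;l)\,b_{ij}(l)=h_L\sum_x\omega(x)q_i(z)^2=h_L .
\]
Here $C(m',L;0)=0$ because $L>m'$. So by \eqref{eq:van} only the terms with $l\ge m+m'+2$ contribute. From \eqref{eq:Q} and \eqref{eq:R},
\begin{gather*}
C(m,L;m+L)=\frac{a_ma_L}{a_{m+L}}>0,\qquad
C(m,m'+4;m+m'+2)=\frac{a_ma_{m'+4}}{4a_{m+m'+2}}\,\Gamma(m,m'),\\
\Gamma(m,m')=\frac{(m+m'+4)(m+m'+3)}{m+m'+\nu+2}-\frac{(m'+4)(m'+3)}{m'+\nu+2}-\frac{m(m-1)}{m+\nu-1}.
\end{gather*}
Now define the symmetric matrix
\[
s(m,m')=\frac{a_ma_{m'}}{(n-1)\,a_{m+m'+2}}\;b_{ij}(m+m'+2).
\]
The case $L=m'+2$ and \eqref{eq:h} give
\[
\sum_ms(m,m')=\frac{a_{m'}h_{m'+2}}{(n-1)a_{m'+2}}=\rho(m').
\]
In the case $L=m'+4$ we discard the nonnegative terms with $l=m+m'+4$, and get
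\[
\sum_ms(m,m')\Gamma(m,m')\le\frac{4a_{m'}h_{m'+4}}{(n-1)a_{m'+4}}=\rho(m')\,\Delta(m'),
\quad
\Delta(m')=\frac{(m'+n)(m'+n+1)}{(m'+\nu+1)(m'+\nu+2)}.
\]
Partial fractions give
\begin{align*}
\Gamma(m,m')&=\nu+(\nu-1)\Big(\frac{\nu-2}{m+m'+\nu+2}-\frac{\nu-2}{m'+\nu+2}-\frac{\nu}{m+\nu-1}\Big),\\
\Delta(m')&=1+(\nu-1)\Big(\frac{\nu}{m'+\nu+1}-\frac{\nu-2}{m'+\nu+2}\Big).
\end{align*}
Hence $\Gamma-\Delta=(\nu-1)E$. Since $\nu>1$, the inequality in \eqref{eq:LP} follows.
\qed

The factor $\nu-1$ explains why the plane is exceptional. If $M=\{e\}$, then \eqref{eq:E2} and \eqref{eq:LP} say exactly that $n\ge e^2-1$.

From now on $e\ge5$. Put $g=e^2-1-n$, and suppose, contrary to the theorem, that either $g\ge2$, or $g=1$ and $t$ is odd. We distinguish two cases.

\bigskip\noindent{\bf Case I, $n=3$ or $4$}

Here $\nu\le2$. By \eqref{eq:E1} and the convexity of $1/x$,
\[
E(m,m')+E(m',m)\ge E(m,m)+E(m',m').
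\]
Summing \eqref{eq:LP} over $m'$ and using the symmetry of $s$, we get
\begin{equation}\label{eq:diag}
0\ \ge\ \sum_{m\in M}\rho(m)E(m,m)=\sum_{m\in M}\frac{d_m(m^2-1-n)}{(2m+\nu+2)((m+\nu)^2-1)}.
\end{equation}
For $n=4$ the summand is $(m^2-5)/12$. For $n=3$ its values at $m=0,\dots,6$ are
\[
-\tfrac{32}{35},\quad-\tfrac{24}{77},\quad0,\quad\tfrac{400}{1463},\quad\tfrac{160}{299},\quad\tfrac{392}{495},\quad\tfrac{7168}{6851}.
\]
In both dimensions the summand is positive for $m\ge3$, so $M$ must contain some $m\le2$. As $e\ge5$, one of the following then holds.
\begin{itemize}
\item $\delta=1$ and $M\supset\{3,4,5\}$.
\item $M$ consists of odd numbers and contains $3$ and $5$.
\item $M$ consists of even numbers and contains $4$ and $6$.
\end{itemize}
In each case the listed positive terms outweigh all the possible negative terms. This contradicts \eqref{eq:diag}.

\bigskip\noindent{\bf Case II, $n\ge5$}

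We use only $m'=e$. Put $\eta(m)=(m+e+n)/(m+e+\nu+2)$, which is decreasing in $m$. For $m=e-r$, formula \eqref{eq:E2} reads
\[
(e+\nu+1)(e+\nu-1)E(m,e)=\eta(m)\Big(g-\frac{\nu(e+3)\,r}{m+\nu-1}\Big).
\]
We have $\sum_ms(m,e)\eta(m)\ge\rho(e)\eta(e)$. By symmetry we also have $s(m,e)\le\rho(m)$. Therefore \eqref{eq:LP} gives
\begin{equation}\label{eq:g}
g\le\frac{n(e+3)}{n+2e-2}\sum_{1\le r\le e,\ \delta\mid r}r\,\frac{v(e-r)}{v(e)},
\qquad v(m)=\frac{\rho(m)\eta(m)}{m+\nu-1}.
\end{equation}
For $m\ge1$,
\begin{align*}
\frac{m\,v(m)}{v(m-1)}&=(m+n-1)\Big(1-\frac2{m+\nu}\Big)\Big(1-\frac{\nu-2}{(m+e+n-1)(m+e+\nu+2)}\Big)\\
&\ge m+n-1-\frac{4n}{n+2}-\frac{n-4}{n+16}\ \ge\ m+n'-1,
\end{align*}
where $n'=(n-1)/2$ for $5\le n\le7$, and $n'=n-5$ for $n\ge8$. Hence $v(e-r)/v(e)\le D_{e-r}/D_e$, where $D_m=(n')_m/m!$. Comparing coefficients in $\frac{x}{(1-x)^2}(1-x)^{-n'}$ gives $\sum_rrD_{e-r}=(n'+2)_{e-1}/(e-1)!$. So
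\begin{equation}\label{eq:g2}
g\le\frac{n\,e(e+3)(n'+e)}{(n+2e-2)\,n'(n'+1)}.
\end{equation}

\medskip\noindent(i) Let $5\le n\le7$. The right side of \eqref{eq:g2} is
\[
\frac{2n}{n^2-1}\cdot\frac{n+2e-1}{n+2e-2}\cdot e(e+3)\le\frac{2n}{n^2-1}\cdot\frac{14}{13}\cdot\frac85e^2 .
\]
For $n=5,6,7$ this is less than $0.72e^2$, $0.60e^2$, $0.51e^2$ respectively. But $g\ge(1-\frac{n+1}{25})e^2$, that is, $g\ge0.76e^2$, $0.72e^2$, $0.68e^2$. This is a contradiction.

\medskip\noindent(ii) Let $8\le n\le e^2-3$. Since $(n+2e-2)(n-4)-n(n+e-5)=(e-1)(n-8)\ge0$, inequality \eqref{eq:g2} implies
\[
(e^2-1-n)(n-5)\le e(e+3).
\]
The left side is concave in $n$. At $n=8$ and $n=e^2-3$ it equals $3(e^2-9)$ and $2(e^2-8)$. Both exceed $e(e+3)$ when $e\ge6$. For $e=5$ the left side equals $48>40$ at $n=8$ and at $n=21$.

This leaves $(e,n)=(5,22)$, where $g=2$. In that case
\[
2v(m)=\frac{d_m(m+27)}{(m+10)(m+11)(m+18)}.
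\]
We have $2v(5)>381$, and the values $2v(4),\dots,2v(0)$ are less than $84.9$, $15.9$, $2.36$, $0.25$, $0.02$ respectively. So the right side of \eqref{eq:g} is less than $\frac{88}{15}\cdot\frac{125}{381}<2$, a contradiction.

\medskip\noindent(iii) Let $n=e^2-2$ and let $t$ be odd, so that $g=1$. For $1\le m\le e$ we have
\[
\frac{v(m-1)}{v(m)}\le\frac{e}{e+n-6}\le\frac1{e-1}.
\]
The factor in front of the sum in \eqref{eq:g} is at most $e+1$, and only even $r$ occur. Thus
\[
1\le(e+1)\sum_{i\ge1}\frac{2i}{(e-1)^{2i}}=\frac{2(e+1)(e-1)^2}{e^2(e-2)^2}\le\frac{64}{75},
\]
a contradiction. This proves assertions 1 and 2 of Theorem \ref{th:A}.

\bigskip\noindent{\bf The extremal examples}

The $196560$ minimal vectors of the Leech lattice form a tight spherical $11$-design in $\R^{24}$ \cite{DGS}. This gives equality for $t=11$.

Choose coordinates $(x,z)\in\R^{23}\times\R$ so that no minimal vector has $z=0$. For each minimal vector with $z>0$, take the point $x/z$ with weight $z^{10}$. If $f\in\cP_{10}$, the weighted sum of $f$ is a fixed multiple of the integral of the form $z^{10}f(x/z)$ over $S^{23}$. This functional is $O(23)$-invariant, and it is positive on nonzero squares. So we have a $10$-design in $\R^{23}$ with $98280=\binom{28}5=\dim\cP_5(S)$ points. This gives equality for $t=10$.

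Finally, for $r_1<r_2<r_3$, take two parallel icosahedra of radii $r_1,r_3$ and the dual dodecahedron of radius $r_2$. Up to a scalar, the full icosahedral group has just one invariant homogeneous harmonic polynomial $f$ of degree between $1$ and $9$. It has degree $6$, and it takes opposite signs on the vertices of the icosahedron and of the dodecahedron. Weights that are constant on the three shells therefore give a $9$-design as soon as $\sum wf=\sum w\|x\|^2f=0$. These equations hold if the sum of $wf$ over the $i$-th shell is proportional to $\prod_{j\ne i}(r_i^2-r_j^2)^{-1}$. The signs of these numbers are $+,-,+$, so the weights can be taken positive. The design has $44=2(15+6+1)=2\dim\cP_4^*(S)$ points, so it is tight.
\qed

\section{Proof of Theorem \ref{th:B}}

Let $t=2e+1$ and $k=[e/2]$. Let $\He_e$ be the monic Hermite polynomial for the weight $\exp(-\xi^2/2)$, and let $\gamma_1,\dots,\gamma_k$ be the squares of its positive zeros. Let $\F$ be the field of real algebraic numbers. We use two known theorems.

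\begin{itemize}
\item[(G)] (Schur \cite{Schur}; see also Hajir \cite{Haj}.) For all large $k$, the Galois group over $\Q$ of $\prod_a(X-\gamma_a)$ contains the alternating group $A_k$. Up to a constant, this polynomial is the Laguerre polynomial $L_k^{(\pm1/2)}(X/2)$.
\item[(S)] (Schmidt \cite{Schm}.) Let $\Lambda_1,\dots,\Lambda_N$ be linearly independent linear forms in $N$ variables over $\F$, and let $\varepsilon>0$. The nonzero $\mathbf v\in\mathbb Z^N$ with $\prod_i|\Lambda_i(\mathbf v)|<\|\mathbf v\|^{-\varepsilon}$ lie in finitely many proper subspaces of $\Q^N$.
\end{itemize}

Let $\mathcal A$ be the open subset of the affine space with coordinates $(\tau,c_1,\dots,c_k)$ on which the $c_a$ are nonzero and distinct. It contains the point $P=(0,\gamma_1,\dots,\gamma_k)$. Put
\[
G(\xi)=\xi^{e-2k}\prod_a(\xi^2-c_a),\qquad
u_a=c_a^{2k-e-1}\prod_{b\ne a}\Big(\frac{1-\tau c_b}{c_a-c_b}\Big)^2 .
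\]
The coefficients of the monic polynomial $H_m(\xi)=a_m^{-1}n^{m/2}R_m(\xi/\sqrt n)$ are rational functions of $\tau=1/n$. They are regular at $\tau=0$, where $H_m=\He_m$. Define functions $y_0,\dots,y_k$ by
\[
y_0=\tau,\qquad G=H_e+\sum_{j=1}^ky_jH_{e-2j}.
\]
They vanish at $P$. Since the $\gamma_a$ are distinct, they are local coordinates there.

\begin{pro}\label{pro:int}
Fix $e$. Suppose that for infinitely many $n$ there is an antipodal tight $t$-design in $\R^n$ on at most $\sqrt n$ spheres. Then for infinitely many $n$ there are points $P_n\in\mathcal A(\Q)$ with $\tau(P_n)=1/n$ such that the following hold.
\begin{enumerate}
\item $P_n\to P$, and $y_j(P_n)=O(n^{-(j+1)/4})$ for $0\le j\le k$.
\item The values of $n^{e-1}u_a$ and $n^{e-1}u_ac_a$ at $P_n$ are integers, for $1\le a\le k$.
\end{enumerate}
\end{pro}

\pf By Proposition \ref{pro:red} there is a reduced set $Z$ on at most $\sqrt n$ spheres. Some layer $Z_1$ of it, of radius $1/z_1$, has total $\omega$-mass $\omega_1\ge n^{-1/2}$. Put
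\[
F=\sum_{j\in J}q_j(z_1)^2R_{e-j}.
\]
The coefficient of $R_e$ is $1$. The others lie in $[0,\sqrt n]$, because $\omega_1q_j(z_1)^2\le1$. By \eqref{eq:ker}, $F(\hat x\cdot\hat x')=0$ for distinct $x,x'\in Z_1$, and
\[
|Z_1|=\omega_1F(1)\ge d_e/\sqrt n\ge n^{e-1/2}/e!.
\]

Define $P_n$ by $\tau=1/n$ and $G(\xi)=a_e^{-1}n^{e/2}F(\xi/\sqrt n)$. For $j\geq1$ we have $n^ja_{e-2j}/a_e=O(n^{-j})$, and so $y_j=O(n^{1/2-j})$. Hence $G\to\He_e$. For large $n$ the $c_a$ are real, and they can be numbered so that $c_a\to\gamma_a$. This proves assertion 1.

Let $\theta$ be a zero of $F$, and put $f_\theta(c)=F(c)/((c-\theta)F'(\theta))$. The matrix $(f_\theta(\hat x\cdot\hat x'))_{x,x'\in Z_1}$ equals $B+f_\theta(1)I$, where $B$ is a symmetric $(0,1)$-matrix. Its rank is at most $\dim\cP_{e-1}=O(n^{e-1})$, which is less than $|Z_1|/2$ for large $n$. So $-f_\theta(1)$ is an eigenvalue of $B$ of multiplicity greater than $|Z_1|/2$. Its algebraic conjugates have the same multiplicity, so it is a rational integer.

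Take $\theta=\sqrt{c_a/n}$. Since $F'(-\theta)=(-1)^{e-1}F'(\theta)$, the two integers $f_\theta(1)\pm(-1)^{e-1}f_{-\theta}(1)$ are $\alpha$ and $\theta\alpha$, where
\[
\alpha=\frac{2F(1)}{(1-\theta^2)F'(\theta)}=\frac{2n^{(e-1)/2}\prod_{b\ne a}(1-\tau c_b)}{G'(\sqrt{c_a})}\ne0 .
\]
Thus $\theta$ and $c_a$ are rational. Moreover $\alpha^2=n^{e-1}u_a$ and $n(\theta\alpha)^2=n^{e-1}u_ac_a$ are integers.
\qed

Consider the $k$ distinct points $\zeta_a=(u_a(P),\gamma_au_a(P))$ of $\F^2$.

\begin{pro}\label{pro:sep}
If $k$ is large, then for each $a$ there is a polynomial $\chi_a\in\F[U,V]$ of degree at most $k/3000$ which vanishes at $\zeta_b$ for all $b\ne a$, but not at $\zeta_a$.
\end{pro}

\pf We have $u_a(P)=4/\He_e'(\sqrt{\gamma_a})^2$. The function $f=\He_e(\xi)\exp(-\xi^2/4)$ satisfies $f''+qf=0$, where $q=e+\frac12-\frac{\xi^2}4$. Restrict $\xi$ to a fixed bounded interval, and let $e\to\infty$. By Sturm's comparison theorem, the zeros of $f$ become dense in the interval. The quantity $\mathcal E=f'^2+qf^2$ satisfies $|\mathcal E'|\le|q'/q|\,\mathcal E$, so $\mathcal E(\xi)/\mathcal E(0)\to1$ uniformly. Evaluating at the zeros, we find that for bounded $\gamma_a$,
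\[
u_a(P)=\frac4{\mathcal E(0)}\exp(-\gamma_a/2)\,(1+o(1)).
\]

Fix $r$, and put $m=\binom{r+2}2$. The $m$ functions $\gamma^j\exp(-i\gamma/2)$, $0\le j\le i\le r$, are linearly independent on $(0,\infty)$. So their matrix of values at $m$ suitable points is nonsingular. Approximate these points by numbers $\gamma_a$. It follows that, for large $k$, some $m$ of the $\zeta_a$ impose independent conditions on polynomials of degree at most $r$.

The Galois group permutes the $\zeta_a$ as it permutes the $\gamma_a$, and by (G) it is $m$-transitive for large $k$. Hence \emph{any} $m$ of the $\zeta_a$ impose independent conditions.

Divide the points $\zeta_b$, $b\ne a$, into $\lceil\frac{k-1}{m-1}\rceil$ groups of at most $m-1$ points. For each group take a polynomial of degree at most $r$ vanishing on that group but not at $\zeta_a$. Let $\chi_a$ be their product. Its degree is at most $\frac{2k}{r+3}+r$, and $r=10^4$ gives the result for large $k$.
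\qed

Now fix a large $k$, and suppose that the points $P_n$ of Proposition \ref{pro:int} exist. Choose a closed subvariety $W\subset\mathcal A$, defined over $\Q$, which is minimal among those containing infinitely many $P_n$. Discard the other $P_n$. Then $W$ is irreducible over $\Q$, it contains $P$, and its dimension $d$ satisfies $1\le d\le k+1$. Let $\lambda$ be the multiplicity of $W$ at $P$.

For a positive integer $T$, call a function a \emph{$T$-monomial} if it is $\tau^i$ times a product of $j$ of the functions $u_a$, $u_ac_a$ (repetitions allowed), where $i\ge0$ and $i+(e-1)j\le T$. By Proposition \ref{pro:int}, its value at $P_n$ becomes an integer on multiplication by $n^T$. Let $\mathcal L_T$ be the $\Q$-span of the restrictions of the $T$-monomials to $W$, and put $N_T=\dim\mathcal L_T$. We shall show that $\mathcal L_T$ is large, and that most of it is very small at $P_n$.

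\bigskip\noindent{\bf Step 1, a lower bound for $N_T$}

Put $g_a=\chi_a(U,V)^2(V-\gamma_aU)$, which has degree at most $k/1000$. Put
\[
f_a=\sum_{b=1}^kg_a(u_b,u_bc_b),\qquad T_0=(e-1)[k/1000]\le k^2/500 .
\]
Then $\tau,f_1,\dots,f_k$ restrict to elements of $\F\mathcal L_{T_0}$.

By (G), the point $P$ has at least $k!/2$ Galois conjugates $P'$. They arise by permuting the $\gamma_a$. All of them lie on $W$, with the same multiplicity $\lambda$. Let $\mathfrak m'$ be the maximal ideal at $P'$, and let $b$ be the index with $c_b(P')=\gamma_a$. The $b$-th summand of $f_a$ is $\chi_a(u_b,u_bc_b)^2u_b\,(c_b-\gamma_a)$, a unit times $c_b-\gamma_a$. Every other summand lies in $\mathfrak m'^2$. Hence $\tau,f_1,\dots,f_k$ generate $\mathfrak m'$, simultaneously for all $P'$.

The functions $u_b$, $u_bc_b$ separate the points $P'$. So for some $T_1$, the members of $\F\mathcal L_{T_1}$ take arbitrary values at these points. Multiplying them by monomials in $\tau,f_1,\dots,f_k$, we see that
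\[
\F\mathcal L_{T_1+rT_0}\longrightarrow\bigoplus_{P'}\cO_{W,P'}/\mathfrak m'^{\,r+1}
\]
is surjective for every $r$. Here the local rings are taken over $\F$. By the definition of multiplicity, as $T\to\infty$,
\begin{equation}\label{eq:low}
N_T\ge(1+o(1))\,\frac{k!}2\cdot\frac{\lambda}{d!}\Big(\frac T{T_0}\Big)^d .
\end{equation}

\bigskip\noindent{\bf Step 2, functions that are small at $P_n$}

Choose $\ell_d,\ell_{d-1},\dots,\ell_1$ in this order, taking for $\ell_i$ a generic $\F$-linear combination of $y_{i-1},\dots,y_k$. The subspace $y_{i-1}=\dots=y_k=0$ has dimension $i-1$. So each $\ell_i$ cuts down by one the dimension of what remains of the tangent cone of $W$ at $P$. Therefore $\ell_1,\dots,\ell_d$ generate a reduction of the maximal ideal of $\cO=\cO_{W,P}$. The completion $\widehat\cO$ is then a finite module of rank $\lambda$ over $\F[[\ell_1,\dots,\ell_d]]$ (see \cite[\S14]{Mat}).

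Let $I_s\subset\cO$ be the ideal generated by the monomials $\prod\ell_i^{b_i}$ with $\sum ib_i\ge s$. The number of monomials with $\sum ib_i<s$ is $(1+o(1))s^d/(d!)^2$. The module $\widehat\cO$ has a free submodule of rank $\lambda$ with torsion quotient, and this quotient contributes only $O(s^{d-1})$ to the colength of $I_s$. Hence
\begin{equation}\label{eq:up}
\dim_\F\cO/I_s\le(1+o(1))\,\frac{\lambda s^d}{(d!)^2}.
\end{equation}
By Proposition \ref{pro:int}, $\ell_i(P_n)=O(n^{-i/4})$. So every $\psi\in I_s$ satisfies $\psi(P_n)=O(n^{-s/4})$.

For large $k$ we have $(k!/4)^{1/(k+1)}\ge k/4$, and always $(d!)^{1/d}\ge d/3$. Treating $d\le k/2$ and $k/2<d\le k+1$ separately, we get
\[
(k!\,d!/4)^{1/d}\ge k^2/24>12T_0 .
\]
By \eqref{eq:low} and \eqref{eq:up}, we can therefore fix $T$ with $\dim_\F\cO/I_{12T}\le N_T/2$. Write $N=N_T$, and note that $N\ge2$. Then $\F\mathcal L_T$ has a basis $\psi_1,\dots,\psi_N$ of which at least half the members lie in $I_{12T}$. These members are $O(n^{-3T})$ at $P_n$, and the others are bounded there.

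\bigskip\noindent{\bf Step 3, the subspace theorem}

Let $\varphi_1=1,\varphi_2,\dots,\varphi_N$ be a basis of $\mathcal L_T$ consisting of $T$-monomials. The vector
\[
\mathbf v_n=\big(n^T\varphi_1(P_n),\dots,n^T\varphi_N(P_n)\big)
\]
is nonzero and integral, and $\|\mathbf v_n\|=O(n^T)$. We have $n^T\psi_i(P_n)=\Lambda_i(\mathbf v_n)$ for linearly independent linear forms $\Lambda_i$ over $\F$ which do not depend on $n$. By Step 2,
\[
\prod_{i=1}^N|\Lambda_i(\mathbf v_n)|=O(n^{TN-3TN/2})=O(n^{-T}).
\]
This is less than $\|\mathbf v_n\|^{-1/2}$ for large $n$. By (S), infinitely many $\mathbf v_n$ lie in one rational hyperplane. So some nonzero member of $\mathcal L_T$ vanishes at infinitely many $P_n$, contrary to the minimality of $W$.

All the lower bounds imposed on $k$ were absolute. This proves Theorem \ref{th:B}.
\qed

\end{document}
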